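\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\def\C{\mathscr{C}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\Z{\mathscr{Z}}
\def\PP{\mathscr{P}}
\def\HH{\mathbb{H}}
\def\Mfd{\mathbf{Mfd}}
\def\xm{X\mbox{-}\mathbf{Mfd}}
\newcommand{\Et}{\mathfrak{Et}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{A Direct Proof that \'Etale Stacks are Prolongations}
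\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Carchedi's theorem that \'etale stacks are the prolongations of stacks on a site of spaces and local homeomorphisms, and that prolongation is an equivalence onto the bicategory of \'etale stacks and local homeomorphisms. Besides the Yoneda lemma, we use only the \'etal\'e space of a sheaf of sets and the universal property of stackification. The proof covers topological spaces, manifolds of every kind, and schemes. The two results on which the original argument rests, the terminality of the Haefliger stack and the \'etal\'e realization of small stacks, become corollaries. We also recover the description of effective \'etale stacks as prolongations of sheaves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we give an elementary proof of the main theorem of Carchedi's paper \cite{prol}, which describes \'etale stacks by means of a site whose only arrows are local homeomorphisms.

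An \'etale stack is the quotient of a space by an \'etale groupoid. Orbifolds and leaf spaces of foliations are the standard examples. For definiteness, suppose that our spaces are smooth manifolds. Many geometric structures, such as Riemannian metrics, can be pulled back along local diffeomorphisms but not along all smooth maps. Such structures form stacks on the category $\Mfd^{et}$ of manifolds and local diffeomorphisms. Restriction along the inclusion $j:\Mfd^{et}\to\Mfd$ has a left adjoint
$$j_!:\St\left(\Mfd^{et}\right)\to\St\left(\Mfd\right),$$
called \emph{prolongation}. Carchedi's theorem says that $j_!\Z$ is always an \'etale stack, that every \'etale stack is of this form, and that maps $\Z\to\Z'$ correspond to local diffeomorphisms $j_!\Z\to j_!\Z'$.

\subsection{One groupoid on two sites}
All structure maps of an \'etale groupoid $\G$ are local diffeomorphisms. So $\G$ presents two stacks, one on $\Mfd$ and one on $\Mfd^{et}$. Our proof consists of three observations.
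\begin{itemize}
\item[1)] The second stack is the full substack of local diffeomorphisms into the first.
\item[2)] A map out of either stack is a cocycle on $\G$, and a cocycle involves only the structure maps of $\G$. Hence the first stack is the prolongation of the second.
\item[3)] Every stack on $\Mfd^{et}$ is presented by some $\G$. Indeed, the isomorphisms between pullbacks of a given object form a sheaf of \emph{sets}, and its \'etal\'e space serves as the space of arrows.
\end{itemize}

The proof in \cite{prol} passes through the Haefliger stack $\HH$. The topos of sheaves on $\HH$ is computed using the theory of \'etendues \cite{Pronk}, and $\HH$ is shown to be terminal for local homeomorphisms by a calculation with \v{C}ech cocycles. The equivalence then comes from applying to $\HH$ the \'etal\'e realization of stacks, which is the main theorem of \cite{etalsp}. A further argument with colimits identifies it with $j_!$. We use none of these steps. A second proof, which extends to higher stacks, is given in \cite{higher} in terms of structured $\infty$-topoi. The relation between the two sites is also the subject of Lurie's theory of fractured $\infty$-topoi \cite[Chapter 20]{SAG}, which Clough \cite{Clough} applies to manifolds. We treat only stacks of groupoids, as does \cite{prol}, and we need no topos theory.

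Our ingredients have precedents. The groupoid in 3) is a groupoid of germs in the manner of Haefliger \cite{Haefliger}, and it is the one written down in \cite[Section 3.3.2]{prol}. There, the fact that it gives a presentation is deduced from the main theorem. Reading one presentation on two sites is the classical way to show that a sheaf on the small \'etale site of a scheme is an algebraic space; see \cite[Proposition 1]{Cornut} for a recent account. Our contribution is to notice that Carchedi's groupoid can be constructed first, by hand, and that the whole theorem then follows by this classical pattern.

\subsection{Organization and main results}
Section \ref{sec:two} recalls the definitions and establishes observations 1) and 2). Section \ref{sec:main} establishes 3) and proves the main theorem. To state it, fix a space $X$, and let $\xm$ be the category of spaces which can be covered by open subspaces of $X$. For smooth manifolds and $X=\coprod_n\mathbb{R}^n$, this is all of $\Mfd$.

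\begin{thm}[{Carchedi \cite[Theorems 1.3 and 1.4]{prol}}]\label{thm:main}
Let $\C=\xm$, and let $j:\C^{et}\to\C$ be the inclusion of the subcategory of local homeomorphisms.
\begin{itemize}
\item[i)] Sending an \'etale stack $\X$ to the stack of local homeomorphisms from $X$-manifolds into $\X$ defines an equivalence of bicategories
$$\Et\left(\C\right)^{et}\stackrel{\sim}{\longrightarrow}\St\left(\C^{et}\right),$$
whose source consists of the \'etale stacks on $\C$ and their local homeomorphisms.
\item[ii)] The inverse is given by $j_!$. In particular, the \'etale stacks form the essential image of $j_!:\St\left(\C^{et}\right)\to\St\left(\C\right)$.
\end{itemize}
\end{thm}

In the rest of Section \ref{sec:main} we deduce that the Haefliger stack is terminal, and prove the version of the theorem for all topological spaces or all schemes. Section \ref{sec:eff} shows that effective \'etale stacks correspond to sheaves. Appendix \ref{sec:spaces} checks that our conventions include the categories of spaces of \cite{prol}.

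\subsection{Conventions}\label{sec:conv}
We fix a locally small category $S$ of ``spaces,'' with a class of maps called local homeomorphisms and a class of families of local homeomorphisms called covers. The examples in \cite{prol} are sober topological spaces, manifolds of any kind (smooth, $C^k$, analytic, complex, super), and schemes with Zariski local homeomorphisms. No separation or countability conditions are imposed, and the covers are the jointly surjective families. We write $S^{et}$ for the subcategory of local homeomorphisms. The following properties are all that the proof uses.
\begin{itemize}
\item[(S1)] Local homeomorphisms include the isomorphisms and are closed under composition. Their pullbacks along arbitrary maps exist and are local homeomorphisms. If $g$ and $gf$ are local homeomorphisms, then so is $f$ (\textbf{cancellation}).
\item[(S2)] The covers form a pretopology, and maps glue uniquely along covers. A map which is a local homeomorphism on each member of a cover of its source is a local homeomorphism.
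\item[(S3)] For each space $T$, every sheaf of sets on $S^{et}/T$ is representable (by its \textbf{\'etal\'e space}). Moreover, $S^{et}/T$ has disjoint unions, and each of its objects can be covered by members of a fixed set $B(T)$ of objects (in the examples, the open subspaces of $T$).
\end{itemize}

Stacks take values in essentially small groupoids, and their morphisms are weak natural transformations. Every weak presheaf of groupoids is equivalent to a strict one, so we write $(fg)^*=g^*f^*$. The word ``locally'' means ``after restriction to the members of some cover.''

\section{\'Etale Groupoids on Two Sites}\label{sec:two}

\subsection{Basic definitions}
By cancellation, the pullback in $S$ of two local homeomorphisms is also their pullback in $S^{et}$. Thus $S^{et}$ is a site with the same covers and the same overlaps as $S$, and a stack $\Y$ on $S$ restricts to a stack $j^*\Y$ on $S^{et}$. By (S2), representable presheaves on both sites are sheaves.

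We quote one standard result about stacks; see \cite[Chapter II, \S2]{Giraud} or \cite[Tags 02ZM and 02ZO]{SP}.

\begin{thm}[Stackification]\label{thm:stackify}
Let $\PP$ be a presheaf of groupoids on a site, whose presheaves of isomorphisms are sheaves. There is a morphism $p:\PP\to\X$ to a stack which is fully faithful over each object and locally essentially surjective. For any such $p$ and any stack $\Y$, composition with $p$ is an equivalence
$$\Hom\left(\X,\Y\right)\to\Hom\left(\PP,\Y\right).$$
In particular, $\PP$ determines $\X$ up to equivalence.
\end{thm}

Our sites are large, and we apply this theorem in a larger universe. By (S3), every cover of $T$ is refined by one drawn from the set $B(T)$, so the values of $\X$ are essentially small if those of $\PP$ are.

A groupoid object $\G$ in $S$ is \textbf{\'etale} if its source map $s:\G_1\to\G_0$ is a local homeomorphism. The target map $t$ is then one as well, since inversion is an isomorphism. So are the unit and the multiplication $m:\G_2=\G_1\times_{\G_0}\G_1\to\G_1$, by cancellation. Hence \emph{an \'etale groupoid is the same thing as a groupoid object in $S^{et}$.} It therefore represents two presheaves of groupoids, on $S$ and on $S^{et}$ respectively:
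\begin{align*}
y\G(T)&=\big(\Hom_S(T,\G_1)\rightrightarrows\Hom_S(T,\G_0)\big),\\
y^{et}\G(T)&=\big(\Hom_{S^{et}}(T,\G_1)\rightrightarrows\Hom_{S^{et}}(T,\G_0)\big).
\end{align*}
Theorem \ref{thm:stackify} applies to both. By cancellation, $\gamma:T\to\G_1$ is a local homeomorphism as soon as $s\gamma$ is. Consequently,
\begin{equation}\label{eq:full}
y^{et}\G(T)\mbox{ is a full subgroupoid of }y\G(T).
\end{equation}

\begin{dfn}
A \textbf{presentation} of a stack $\X$ on $S$ is a fully faithful and locally essentially surjective morphism $y\G\to\X$, with $\G$ an \'etale groupoid. If one exists, $\X$ is an \textbf{\'etale stack}, and we write $\X\simeq[\G]$. A presentation of a stack on $S^{et}$ is defined in the same way, using $y^{et}\G$.
\end{dfn}

\begin{dfn}\label{dfn:lh}
A morphism $\varphi:\X\to\Y$ of \'etale stacks is a \textbf{local homeomorphism} if $\varphi\circ p\cong q\circ y\phi$ for some presentations $p:y\G\to\X$ and $q:y\h\to\Y$ and some internal functor $\phi:\G\to\h$ with $\phi_0$ a local homeomorphism. We write $\Et(S)^{et}$ for the bicategory of \'etale stacks, local homeomorphisms, and all $2$-cells between these.
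\end{dfn}

These are the definitions used in \cite[Appendix B]{prol}.

\subsection{\'Etale objects}
\begin{dfn}
Let $p:y\G\to\X$ be a presentation. An object of $\X(T)$ is \textbf{\'etale} if it is locally isomorphic to objects $p(f)$ with $f$ a local homeomorphism. We denote the full subgroupoid of \'etale objects by $\X^{et}(T)$.
\end{dfn}

This condition is local, and it is preserved by isomorphisms and by pullback along local homeomorphisms. So $\X^{et}$ is a full substack of $j^*\X$. By \eqref{eq:full}, $p$ restricts to a presentation
$$p^{et}:y^{et}\G\to\X^{et}.$$

\begin{lem}\label{lem:et}
The substack $\X^{et}$ does not depend on $p$. A morphism $\varphi:\X\to\Y$ of \'etale stacks is a local homeomorphism if and only if it carries $\X^{et}$ into $\Y^{et}$.
\end{lem}

\begin{proof}
Let $q:y\h\to\X$ be a second presentation. By symmetry and locality, it suffices to show that $x=p(f)$ is \'etale with respect to $q$ whenever $f:T\to\G_0$ is a local homeomorphism. Cover $\h_0$ by maps $k:W\to\h_0$ for which $w=q(k)$ is isomorphic to some $p(h)$. Working locally on $T$, we may assume that $x\cong q(kg)\cong g^*w$ for one such $k$ and some $g:T\to W$. We show that $g$ is a local homeomorphism.

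Consider the functor sending a space $V$ to the set of triples
$$\left(u:V\to T,\quad v:V\to W,\quad u^*x\stackrel{\sim}{\to}v^*w\right).$$
Since $p$ and $q$ are fully faithful, it is represented by
$$P=T\times_{f,s}\G_1\times_{t,h}W\;\cong\;T\times_{kg,s}\h_1\times_{t,k}W.$$
By the first description $P\to W$ is a local homeomorphism, because $f$ and $t$ are. By the second, so is $P\to T$, because $k$ and $s$ are. The isomorphism $x\cong g^*w$ gives a section $T\to P$, which is a local homeomorphism by cancellation. Its composite with $P\to W$ is $g$. This proves the first assertion.

If $\varphi$ comes from $\phi$ as in Definition \ref{dfn:lh}, then $\varphi p(f)\cong q(\phi_0f)$, so $\varphi$ preserves \'etale objects. Conversely, suppose that it does, and choose presentations $p:y\G\to\X$ and $q:y\h\to\Y$. The object $\varphi p(\id_{\G_0})$ is \'etale. Hence there are a cover of $\G_0$, with disjoint union $e:U\to\G_0$, a local homeomorphism $\phi_0:U\to\h_0$, and an isomorphism $\varphi p(e)\cong q(\phi_0)$. Replacing $\G$ by the \'etale groupoid $U\times_{\G_0}\G_1\times_{\G_0}U\rightrightarrows U$, which also presents $\X$, we may assume that $e=\id$. Pulling back gives isomorphisms $\varphi p(f)\cong q(\phi_0f)$ for all $f:T\to\G_0$. As $q$ is fully faithful, $f\mapsto\phi_0f$ extends uniquely to functors $y\G(T)\to y\h(T)$ which make these isomorphisms natural. These functors commute with restriction in $T$, since the isomorphisms do. By the Yoneda lemma they form an internal functor $\phi$, and $\varphi\circ p\cong q\circ y\phi$.
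\end{proof}

\begin{rmk}\label{rmk:points}
A space $T$ is an \'etale stack, presented by its unit groupoid. Its \'etale objects are the pullbacks of $\id_T$ along local homeomorphisms. By the lemma, $x:T\to\X$ is a local homeomorphism exactly when $x\in\X^{et}(T)$. Thus $\X^{et}$ is the stack of local homeomorphisms into $\X$, denoted $\tilde y^{et}(\X)$ in \cite{prol}, and $\X\mapsto\X^{et}$ is a $2$-functor $\Et(S)^{et}\to\St(S^{et})$.
\end{rmk}

\subsection{Maps out of an \'etale stack}
\begin{prop}\label{prop:univ}
For an \'etale stack $\X$ and an arbitrary stack $\Y$ on $S$, restriction is an equivalence of groupoids
$$\Hom\left(\X,\Y\right)\to\Hom\left(\X^{et},j^*\Y\right).$$
\end{prop}

\begin{proof}
Choose a presentation $p:y\G\to\X$. Let $\Y(\G)$ be the groupoid of \textbf{cocycles}, that is, of pairs $(b,\theta)$ with $b\in\Y(\G_0)$ and $\theta:s^*b\to t^*b$ in $\Y(\G_1)$, such that $m^*\theta=pr_1^*\theta\circ pr_2^*\theta$ in $\Y(\G_2)$. Its arrows are the $\beta:b\to b'$ satisfying $\theta'\circ s^*\beta=t^*\beta\circ\theta$.

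A morphism $F:y\G\to\Y$ yields a cocycle, by evaluation on the universal object $\id_{\G_0}$ and the universal arrow $\id_{\G_1}:s\to t$. A cocycle $(b,\theta)$ yields the morphism given by $f\mapsto f^*b$ on objects and by $\gamma\mapsto\gamma^*\theta$ on arrows; the cocycle condition says that it preserves composition. Evaluating this morphism returns $(b,\theta)$. In the other direction, every object and every arrow of $y\G$ is a pullback of the universal one. So the structure isomorphisms $F(f)\cong f^*F(\id_{\G_0})$ identify $F$, naturally in $F$, with the morphism built from its cocycle. Hence evaluation is an equivalence.

The same argument applies on the site $S^{et}$. It gives the same groupoid $\Y(\G)$, because $s$, $t$, $m$, $pr_1$ and $pr_2$ are local homeomorphisms. We obtain a commutative diagram
$$\xymatrix@C=1.2cm{
\Hom\left(\X,\Y\right)\ar[r]^-{\circ\, p}\ar[d]&\Hom\left(y\G,\Y\right)\ar[r]^-{\sim}\ar[d]&\Y(\G)\ar@{=}[d]\\
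\Hom\left(\X^{et},j^*\Y\right)\ar[r]^-{\circ\, p^{et}}&\Hom\left(y^{et}\G,j^*\Y\right)\ar[r]^-{\sim}&\Y(\G).}$$
The two horizontal arrows on the left are equivalences by Theorem \ref{thm:stackify}.
\end{proof}

\section{The Prolongation Theorem}\label{sec:main}

\subsection{Groupoids of germs}
\begin{dfn}
Let $X$ be a space. An \textbf{$X$-manifold} is a space which has a cover by members of $B(X)$. We write $\C=\xm$ for the full subcategory of $S$ on the $X$-manifolds.
\end{dfn}

A space with a local homeomorphism to an $X$-manifold is covered by objects of $S^{et}/X$, so it is again an $X$-manifold. Hence $\C$ satisfies (S1)--(S3), and Section \ref{sec:two} applies with $\C$ in place of $S$.

\begin{prop}\label{prop:pres}
Every stack $\Z$ on $\C^{et}$ has a presentation.
\end{prop}

\begin{proof}
We first find an $X$-manifold $U$ and an object $a\in\Z(U)$ such that
\begin{equation}\label{eq:gen}
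\mbox{every object of $\Z$ is locally isomorphic to a pullback of $a$.}
\end{equation}
Let $U=\coprod_{(V,z)}V$, where $V$ runs through $B(X)$ and $z$ runs through representatives of the isomorphism classes in $\Z(V)$. Since $\Z$ is a stack, there is an $a\in\Z(U)$ whose restriction to the summand $(V,z)$ is isomorphic to $z$. Then \eqref{eq:gen} holds, because every $X$-manifold is covered by members of $B(X)$.

Now let $(U,a)$ be any pair satisfying \eqref{eq:gen}. For a local homeomorphism $f:T\to U$, put
$$I(f)=\left\{(g,\alpha)\;\middle|\;g:T\to U\mbox{ a local homeomorphism},\ \alpha:f^*a\stackrel{\sim}{\to}g^*a\right\}.$$
This is a sheaf of sets on $S^{et}/U$: the maps $g$ glue by (S2), and then the arrows $\alpha$ glue because $\Z$ is a stack. Let $s:\G_1\to U$ be its \'etal\'e space. Local homeomorphisms $T\to\G_1$ then correspond, naturally in $T$, to triples $(f,g,\alpha)$.

These triples are the arrows of a groupoid whose objects are the local homeomorphisms $T\to U$, with composition
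$$(g,h,\beta)\circ(f,g,\alpha)=(f,h,\beta\alpha).$$
By the Yoneda lemma, $\G=\left(\G_1\rightrightarrows U\right)$ is a groupoid object in $\C^{et}$, that is, an \'etale groupoid. The morphism
$$y^{et}\G\to\Z,\qquad f\mapsto f^*a,\qquad(f,g,\alpha)\mapsto\alpha$$
is fully faithful by construction, and locally essentially surjective by \eqref{eq:gen}.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rmk:points}, the functor in i) is $\X\mapsto\X^{et}$. Let $\X$ and $\Y$ be \'etale stacks. Proposition \ref{prop:univ} gives an equivalence
$$\Hom\left(\X,\Y\right)\simeq\Hom\left(\X^{et},j^*\Y\right).$$
By Lemma \ref{lem:et}, the local homeomorphisms on the left correspond to those morphisms on the right which land in $\Y^{et}$. Since $\Y^{et}\subseteq j^*\Y$ is full and closed under isomorphism, our functor is an equivalence on $\Hom$-groupoids.

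Next, let $\Z$ be a stack on $\C^{et}$, presented by $\G$ as in Proposition \ref{prop:pres}. Both $\Z$ and $[\G]^{et}$ are stackifications of $y^{et}\G$, so $\Z\simeq[\G]^{et}$. This proves i).

Finally, Proposition \ref{prop:univ} says that the inclusion $\X^{et}\to j^*\X$ is a universal arrow from $\X^{et}$ to $j^*$. Every stack on $\C^{et}$ is equivalent to some $\X^{et}$, so the left adjoint $j_!$ exists, and $j_!\left(\X^{et}\right)\simeq\X$. This equivalence is natural in $\X\in\Et(\C)^{et}$ because the inclusion is. This proves ii).
\end{proof}

\subsection{Consequences}
The \textbf{Haefliger stack} $\HH(X)$ is the stack presented by the groupoid of germs of local homeomorphisms of $X$.

\begin{cor}[{\cite[Theorem 1.2]{prol}}]\label{cor:haef}
The stack $\HH(X)^{et}$ is terminal in $\St\left(\C^{et}\right)$. Hence $\HH(X)$ is terminal in $\Et(\C)^{et}$.
\end{cor}

\begin{proof}
For the terminal stack on $\C^{et}$, condition \eqref{eq:gen} holds with $U=X$. The sheaf $I$ is then the sheaf of local homeomorphisms into $X$, so the groupoid constructed in Proposition \ref{prop:pres} is the groupoid of germs.
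\end{proof}

\begin{rmk}
A small stack over an \'etale stack $\X$ is a stack on the site of local homeomorphisms $T\to\X$ from spaces. This site is the Grothendieck construction of $\X^{et}$, so small stacks are the objects of $\St\left(\C^{et}\right)/\X^{et}$. Slicing Theorem \ref{thm:main} over $\X$ identifies them with local homeomorphisms from \'etale stacks to $\X$. This is the \'etal\'e realization of \cite{etalsp}. For $\X=\HH(X)$ the site is equivalent to $\C^{et}$ by Corollary \ref{cor:haef}, which gives the equivalence $\Sh\left(\HH(X)\right)\simeq\Sh\left(\C^{et}\right)$ of \cite[Theorem 1.1]{prol}.
\end{rmk}

\subsection{Large categories of spaces}
For topological spaces or schemes, no single $X$ satisfies $\xm=S$. Write $\tau_X:\xm^{et}\to S$ for the inclusion.

\begin{cor}[{\cite[Section 3.4]{prol}}]\label{cor:large}
Each restriction functor $\tau_X^*$ has a left adjoint $(\tau_X)_!$. A stack on $S$ is \'etale if and only if it is equivalent to $(\tau_X)_!\Z$ for some space $X$ and some stack $\Z$ on $\xm^{et}$.
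\end{cor}

\begin{proof}
Let $\G$ present $\Z$, and let $[\G]_S$ be the stack which $\G$ presents on $S$. As in the proof of Proposition \ref{prop:univ},
$$\Hom\left([\G]_S,\Y\right)\simeq\Y(\G)\simeq\Hom\left(\Z,\tau_X^*\Y\right),$$
naturally in $\Y\in\St(S)$. So $(\tau_X)_!\Z$ exists and is $[\G]_S$. Every $\Z$ has a presentation, by Proposition \ref{prop:pres}. Conversely, every \'etale groupoid $\G$ presents a stack on $\xm^{et}$ for $X=\G_0$.
\end{proof}

\section{Effectivity}\label{sec:eff}
In this section, spaces have underlying topological spaces, as in Appendix \ref{sec:spaces}. Let $\G$ be an \'etale groupoid. A point of $\G_1$ is the germ of a local section $\sigma$ of $s$, and so it determines the germ of the local homeomorphism $t\sigma$.

\begin{dfn}
The groupoid $\G$ is \textbf{effective} if the only points of $\G_1$ which determine an identity germ are the units. An \'etale stack is \textbf{effective} if it is presented by an effective groupoid.
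\end{dfn}

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{prol}}]
The equivalence of Theorem \ref{thm:main} matches the effective \'etale stacks with the sheaves of sets on $\C^{et}$. A stack on $S$ is an effective \'etale stack if and only if it is equivalent to $(\tau_X)_!\Z$ for some $X$ and some sheaf $\Z$.
\end{thm}

\begin{proof}
Let $p:y^{et}\G\to\Z$ be a presentation. We have seen that $\G$ also presents $j_!\Z$ and $(\tau_X)_!\Z$. So it suffices to show that $\G$ is effective exactly when $\Z$ is equivalent to a sheaf, that is, when all automorphisms in $\Z$ are trivial. This can be tested locally, hence on the objects $p(i)$ with $i:V\hookrightarrow\G_0$ an open subspace. An automorphism of $p(i)$ is a section $\sigma:V\to\G_1$ of $s$ with $t\sigma=i$. The germs of such sections are precisely the points of $\G_1$ which determine an identity germ, and $\sigma$ is trivial precisely when all of its germs are units.
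\end{proof}

\appendix

\section{Categories of Spaces}\label{sec:spaces}
The axioms in \cite[Appendix A]{prol} are adapted from those of \cite{etalsp}, which were later amended in \cite{erratum}. We therefore derive (S1)--(S3) from only a part of them, and check that part in the examples.

Suppose that $S$ has a functor $T\mapsto|T|$ to topological spaces which preserves local homeomorphisms, and that the following hold.
\begin{itemize}
\item[a)] Property (S1) is satisfied, and $|\cdot|$ preserves the pullbacks mentioned there.
\item[b)] For each $T$, the functor $S^{et}/T\to\Top^{et}/|T|$ is an equivalence.
\item[c)] Maps glue uniquely along open covers.
\end{itemize}
Conditions a) and b) are contained in \cite[Definition A.1]{prol}. Condition c) says that spaces may be regarded as stacks, as they are throughout \cite{prol}.

\begin{prop}
Under these assumptions, $S$ satisfies \emph{(S1)--(S3)}, with the jointly surjective families of local homeomorphisms as covers.
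\end{prop}

\begin{proof}
By b), it is enough to check (S3) for a topological space $T$. Disjoint unions are clear, and we let $B(T)$ be the set of open subsets. Given a sheaf $F$ on $\Top^{et}/T$, let $E\to T$ be the classical \'etal\'e space of its restriction to $B(T)$ \cite[Chapter II, \S\S5--6]{MM}. The sheaves $F$ and $\Hom_T(-,E)$ agree on $B(T)$. Every object has an open cover whose members and overlaps are isomorphic to objects of $B(T)$, so the two sheaves agree everywhere.

For (S2), the covers form a pretopology by a). By b), each cover is refined by an open cover, so maps glue by c). Suppose that $f:T\to T'$ is a local homeomorphism on each member of an open cover $(T_i)$. Then $|f|$ is a local homeomorphism, so by b) it underlies a local homeomorphism $P\to T'$ in $S$. Again by b), the $T_i$ form an open cover of $P$ over $T'$, with the same overlaps as in $T$. By c), $T\cong P$ over $T'$, so $f$ is a local homeomorphism.
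\end{proof}

For topological spaces, a)--c) are immediate. They hold for sober spaces because a space with an open cover by sober spaces is sober. For manifolds of any kind and for schemes, c) is the gluing of maps of locally ringed spaces. If $T$ is such a space and $\pi:E\to|T|$ is a topological local homeomorphism, then $\left(E,\pi^{-1}\mathcal{O}_T\right)$ is locally isomorphic to $T$. It belongs to $S$, as no separation or countability is required, and every local homeomorphism into $T$ has this form. Lifts of a map $W\to T$ to this space are the same as continuous lifts of $|W|\to|T|$ to $E$. This gives a) and b).

\end{document}
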